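\documentclass[draftcls, onecolumn, 11pt]{IEEEtran}
\usepackage{cite,amssymb,amsthm}
\usepackage[cmex10]{amsmath}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Identification of Parametric Underspread Linear Systems from Echo Arrival Times: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Radar scenes and mobile channels are commonly modeled as linear systems with finitely many delays and Doppler-shifts. Bajwa, Gedalyahu, and Eldar proved that such a system, if sufficiently underspread, can be identified in polynomial time from its response to one pulse train whose time--bandwidth product is quadratic in the number of delay--Doppler pairs. This paper gives a short, self-contained proof of their theorem, with the same probes, observation model, and constants. Prony's method, applied to the whole record, returns the arrival time and amplitude of every echo. Dividing an arrival time by the pulse spacing gives the pulse index as quotient and the delay as remainder. Prony's method then returns the Doppler-shifts. No filter bank, subspace method, or separate uniqueness theorem is needed. For flat-spectrum pulses, the same argument also removes the narrowband approximation made in the original proof.
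\end{abstract}

\begin{IEEEkeywords}
Delay--Doppler estimation, finite rate of innovation, Prony's method, system identification, underspread linear systems
\end{IEEEkeywords}

%***************
\section{Introduction}
A signal reflected by moving objects reaches the receiver as a sum of delayed and frequency-shifted copies of itself. A radar reads ranges and velocities from these shifts, and a communication receiver needs them to equalize its channel. Both must identify a time-varying linear system $\cH$ from its response to a single known probe.

The work of Kailath \cite{kailath}, Bello \cite{bello}, Kozek and Pfander \cite{kozek}, and Pfander and Walnut \cite{pfander} shows that this is possible for \emph{underspread} linear systems (ULSs), whose delays and Doppler-shifts are confined to a known region of area less than one. The probes in that theory have unlimited duration and bandwidth. Bajwa, Gedalyahu, and Eldar \cite[Theorem~1]{bge} showed that a \emph{parametric} ULS, with $K$ delay--Doppler pairs at arbitrary positions, can be identified in polynomial time by a pulse train of time--bandwidth product $2\pi(K+1)^2$. Their proof passes through a multichannel sampling scheme, a digital correction filter bank, and ESPRIT with spatial smoothing, and it imports a uniqueness theorem from \cite{ge}.

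In this paper we derive their theorem from one elementary lemma, which we prove in full. The starting point is that $N$ pulses and $K_\tau$ distinct delays produce at most $NK_\tau$ echoes, all arriving at different times. We recover these echoes as an unstructured list, ignoring the fact that the delays repeat from pulse to pulse. Division with remainder restores that structure afterwards.

The ingredients are classical. The lemma is Prony's method \cite{prony}. Treating delays as frequencies of the spectrum goes back to Hou and Wu \cite{hou}, and recovering a stream of $L$ pulses from $2L$ Fourier measurements is the basic step of finite-rate-of-innovation sampling \cite{vmb,tur}. Gedalyahu and Eldar \cite{ge} already discuss the relation between such streams and signals with repeating delays. Our Doppler step and our final counting inequality are those of \cite{bge}. The contribution here is to show that the single-stream view replaces the entire sampling and delay-recovery analysis of \cite{bge,ge}, at no loss in the theorem.

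Section~\ref{sec:prob} states the theorem, and Sections~\ref{sec:id} and~\ref{sec:cond} prove it. Section~\ref{sec:disc} compares the proof with earlier ones, and Section~\ref{sec:exact} applies it to the exact response of the system.

Throughout, $j=\sqrt{-1}$, and the Fourier transform of $g\in L_2$ is $G(\omega)=\int g(t)e^{-j\omega t}dt$. Identities between spectra hold almost everywhere, and $|\cF|$ is the length of an interval $\cF$. We use the standard fact that a Vandermonde matrix with $r$ distinct nodes and at least $r$ rows has linearly independent columns.

%***************
\section{Problem Formulation and Main Result}\label{sec:prob}
We adopt the setting of \cite{bge}. The system is
\begin{align}\label{eq:sys}
\cH(x(t))=\sum_{i=1}^{K_\tau}\sum_{k=1}^{K_{\nu,i}}\alpha_{ik}\,x(t-\tau_i)\,e^{j2\pi\nu_{ik}t},
\end{align}
where the delays $\tau_i$ are distinct, the Doppler-shifts $\nu_{ik}$ are distinct for each fixed $i$, and the attenuation factors $\alpha_{ik}\in\mathbb{C}$ are nonzero. Put $K=\sum_i K_{\nu,i}$ and $K_{\nu,max}=\max_i K_{\nu,i}$. The probe is the pulse train
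\begin{align}\label{eq:probe}
x(t)=\sum_{n=0}^{N-1}x_n\,g(t-nT),
\end{align}
with nominal duration $\cT=NT$, where $g\in L_2$ has two-sided bandwidth $\cW$ in radians per second. The assumptions on $\cH$ are:
\begin{enumerate}
\item[\textbf{[A1]}] Every pair $(\tau_i,\nu_{ik})$ lies in $[0,\tau_{max}]\times[-\nu_{max}/2,\nu_{max}/2]$.
\item[\textbf{[A2]}] $\tau_{max}<T$.
\item[\textbf{[A3]}] $\nu_{max}T\ll 1$.
\end{enumerate}
In \cite[(5)--(6)]{bge}, assumption \textbf{[A3]} is used to freeze the Doppler phase during each pulse. The observation analyzed there, and here, is accordingly
\begin{align}\label{eq:obs}
y(t)=\sum_{i=1}^{K_\tau}\sum_{n=0}^{N-1}a_i[n]\,g(t-nT-\tau_i),
\qquad
a_i[n]=x_n\sum_{k=1}^{K_{\nu,i}}\alpha_{ik}\,e^{j2\pi\nu_{ik}nT}.
\end{align}
Beyond this model, we need from \textbf{[A3]} only that $\nu_{max}T<1$.

Two further specifications of the probe enter the proof in \cite{bge}. First, the pulse satisfies
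\begin{align}\label{eq:pulse}
|G(\omega)|\geq b>0 \quad\text{for almost every } \omega\in\cF,
\end{align}
where $\cF$ is a known bounded interval \cite[Condition~1]{bge}. That paper requires $|\cF|\geq 4\pi K_\tau/T$, whereas we allow any $|\cF|>0$. Second, a given time--bandwidth product is spent on
\begin{align}\label{eq:N}
N=\frac{\cT\cW}{4\pi K_\tau}
\end{align}
pulses \cite[proof of Theorem~2]{bge}. For our purposes a fractional value may be rounded either way.

As in \cite{bge}, the observation is noiseless and the receiver knows $K_\tau$ or an upper bound on it. Running time counts exact operations on the measurements. These include complex exponentials, arguments, and roots of polynomials; the last is an eigenvalue computation, which \cite{bge} also takes as given.

\begin{theorem}[Identification of Parametric ULSs]\label{thm:main}
Let $\cH$ satisfy \textbf{[A1]}--\textbf{[A3]}, let $g$ satisfy \eqref{eq:pulse}, and let $x_n\neq0$ for $n=0,\dots,N-1$. If
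\begin{align}\label{eq:count}
N\geq 2K_{\nu,max},
\end{align}
then all triplets $(\tau_i,\nu_{ik},\alpha_{ik})$ can be recovered from the single observation \eqref{eq:obs} in time polynomial in $N$ and $K_\tau$, however the delay--Doppler pairs are placed. In particular, with $N$ chosen as in \eqref{eq:N}, this is possible whenever
\begin{align}\label{eq:TW}
\cT\cW\geq 8\pi K_\tau K_{\nu,max},
\end{align}
and \eqref{eq:TW} holds whenever $\cT\cW\geq2\pi(K+1)^2$.
\end{theorem}

\noindent The last sentence is Theorem~1 of \cite{bge}. We establish recovery under \eqref{eq:count} in Section~\ref{sec:id} and deduce the two time--bandwidth conditions in Section~\ref{sec:cond}.

%***************
\section{Polynomial-Time Identification}\label{sec:id}
Write $t_{in}=nT+\tau_i$ for the arrival times. The delays are distinct points of $[0,T)$, so the $t_{in}$ are distinct points of $[0,\cT)$. Let $L=NK_\tau$ be their number; any upper bound serves equally well. By \eqref{eq:obs} and \eqref{eq:pulse},
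\begin{align}\label{eq:ratio}
\frac{Y(\omega)}{G(\omega)}=\sum_{i,n}a_i[n]\,e^{-j\omega t_{in}},\qquad \omega\in\cF.
\end{align}

\subsection{The Sampling Stage}
Let $\delta=\min\{2\pi/\cT,\ |\cF|/(2L)\}$, and take $2L$ adjacent intervals $I_m=I_0+m\delta$ of length $\delta$ inside $\cF$. We integrate \eqref{eq:ratio} over each of them. With $h(t)=\int_{I_0}e^{-j\omega t}d\omega$, the resulting measurements are
\begin{align}\label{eq:meas}
u_m=\int_{I_m}\frac{Y(\omega)}{G(\omega)}\,d\omega
=\sum_{i,n}a_i[n]\,h(t_{in})\,\big(e^{-j\delta t_{in}}\big)^m,\qquad m=0,\dots,2L-1.
\end{align}
Since $0\leq\delta t_{in}<2\pi$, the nodes $e^{-j\delta t_{in}}$ are distinct, and each determines its arrival time. Also $h(t_{in})\neq0$, because $h$ vanishes only at the nonzero multiples of $2\pi/\delta$.

\subsection{The Recovery Stage}
Both steps of the recovery use the following lemma.

\begin{lemma}[Prony \cite{prony}]\label{lem:prony}
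Let $v_m=\sum_{\ell=1}^{r}c_\ell z_\ell^m$, where $r\leq M$, the nodes $z_\ell$ are distinct, and the weights $c_\ell$ are nonzero. Then $r$ and the pairs $(z_\ell,c_\ell)$ can be computed from $v_0,\dots,v_{2M-1}$ by $O(M^3)$ arithmetic operations and finding the roots of one polynomial of degree $r$.
\end{lemma}
\begin{proof}
For any polynomial $q(z)=\sum_{s=0}^{M}q_sz^s$,
\begin{align*}
\sum_{s=0}^{M}v_{m+s}\,q_s=\sum_{\ell=1}^{r}c_\ell\,q(z_\ell)\,z_\ell^m,\qquad m=0,\dots,M-1.
\end{align*}
By Vandermonde independence, these $M$ numbers all vanish if and only if $q(z_\ell)=0$ for every $\ell$. Hence $\prod_\ell(z-z_\ell)$ is the unique monic polynomial of least degree whose coefficient vector lies in the kernel of the known matrix $(v_{m+s})$. Gaussian elimination finds it as the first linear dependence among the columns. Its roots are the nodes, and the weights then solve a Vandermonde system.
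\end{proof}

\subsubsection{Recovery of the Delays}
Apply Lemma~\ref{lem:prony} to \eqref{eq:meas} with $M=L$. For every echo with $a_i[n]\neq0$, the node gives $t_{in}$, and the weight divided by $h(t_{in})$ gives $a_i[n]$. Now divide $t_{in}$ by $T$. The quotient is $n$ and the remainder is $\tau_i$.

No delay is missed. Indeed, for each $i$,
\begin{align}\label{eq:dop}
\frac{a_i[n]}{x_n}=\sum_{k=1}^{K_{\nu,i}}\alpha_{ik}\,\big(e^{j2\pi\nu_{ik}T}\big)^n,\qquad n=0,\dots,N-1.
\end{align}
The nodes here are distinct because $|2\pi\nu_{ik}T|<\pi$, and there are at most $N$ of them. By Vandermonde independence, some $a_i[n]$ is nonzero. Grouping the recovered echoes by remainder, and entering zero for each absent index $n$, therefore yields every delay $\tau_i$ together with its whole sequence $a_i[0],\dots,a_i[N-1]$.

\subsubsection{Recovery of the Doppler-Shifts and Attenuation Factors}
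For each $i$, apply Lemma~\ref{lem:prony} to \eqref{eq:dop} with $M=\lfloor N/2\rfloor$, which is at least $K_{\nu,i}$ by \eqref{eq:count}. The weights are the $\alpha_{ik}$, and the principal arguments of the nodes are the numbers $2\pi\nu_{ik}T$.

%***************
\section{Sufficient Conditions for Identification}\label{sec:cond}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under \eqref{eq:count}, Section~\ref{sec:id} recovers every triplet with $O(N^3K_\tau^3)$ operations and $K_\tau+1$ root computations. If $N$ is given by \eqref{eq:N}, then \eqref{eq:TW} implies \eqref{eq:count}. Finally, each delay carries at least one Doppler-shift, so $K_\tau+K_{\nu,max}\leq K+1$ and
\begin{equation*}
8\pi K_\tau K_{\nu,max}\leq2\pi(K_\tau+K_{\nu,max})^2\leq2\pi(K+1)^2.\qedhere
\end{equation*}
\end{proof}

This completes the proof. With the shortest admissible train, $N=2K_{\nu,max}$, the procedure uses $4K_\tau K_{\nu,max}\leq(K+1)^2$ measurements and runs in time polynomial in $K$ alone.

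\begin{remark}[The samples of \cite{bge} suffice]
By \eqref{eq:pulse}, each $u_m$ is the inner product of $y$ with a fixed finite-energy signal. It can also be formed from the samples used in \cite{bge}. There, $y$ passes through a filter whose response $S^*(\omega)$ vanishes outside $\cF$ and has modulus bounded above and away from zero on $\cF$. The output is sampled at the times $2\pi\ell/|\cF|$, $\ell\in\mathbb{Z}$, which gives
\begin{align*}
\frac{1}{2\pi}\int_{\cF}Y(\omega)S^*(\omega)\,e^{j2\pi\ell\omega/|\cF|}\,d\omega.
\end{align*}
Up to a constant factor, these are the Fourier coefficients of $YS^*$ on $\cF$. Now $u_m$ is the integral of $YS^*$ against the bounded function $\mathbf{1}_{I_m}/(GS^*)$. By Parseval's identity, it is an absolutely convergent linear combination of the samples, with weights that do not depend on the unknown triplets.
\end{remark}

\begin{remark}[The pulse count is sharp]
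Suppose $\nu_{max}>0$ and $1\leq N<2M$. Choose $N+1$ distinct admissible shifts $\nu_k$. The $N\times(N+1)$ matrix $(e^{j2\pi\nu_knT})$ has a nonzero kernel vector, and no entry of that vector vanishes because any $N$ columns are independent. Split the shifts into two nonempty groups of size at most $M$. Use the entries of the vector as attenuation factors, reversing the sign in one group, and give all shifts the same delay. The two groups define different systems with $K_{\nu,max}\leq M$ and the same observation \eqref{eq:obs}, whatever the bandwidth. Thus a condition on $\cT\cW$ must be accompanied by a rule for $N$, such as \eqref{eq:N}.
\end{remark}

%***************
\section{Discussion}\label{sec:disc}
The difference from \cite{bge,ge} lies in the frequency step. Those papers compare values of the spectrum that are $2\pi/T$ apart. At that step, all $N$ echoes of a delay fall on the same node $e^{-j2\pi\tau_i/T}$, and the data become an infinite sequence of vectors. A filter bank produces these vectors, smoothing restores the rank of their correlation matrix, ESPRIT extracts the nodes, and fractional-delay filters recover the amplitudes. At a step of $2\pi/\cT$ or less, each echo has a node of its own. The data are then one finite scalar sequence, and Lemma~\ref{lem:prony} gives positions, amplitudes, and uniqueness at once. The constant in \eqref{eq:TW} also becomes a count: a band of width $\cW$ holds $\cT\cW/(2\pi)$ intervals of length $2\pi/\cT$, and we use two for each of the $2K_\tau K_{\nu,max}$ echoes of the shortest train.

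The later treatments known to us change the hypotheses. Bar-Ilan and Eldar \cite{barilan} also work with Fourier measurements, but take them one pulse interval at a time. This requires the echoes of each pulse to stay inside that interval, which fails for bandlimited pulses and for delayed copies of a pulse that fills $[0,T]$. Sun and Jitsumatsu \cite{sun} apply Prony's method in two stages, as we do. Their delay-first stage keeps the step $2\pi/T$, and their derivation uses a periodic approximation of one particular pilot. Aubel and B\"olcskei \cite[Section~V]{aubel} give a very short reduction to a sum of exponentials, which is specific to a single Gaussian probe. Harms, Bajwa, and Calderbank \cite{harms} use chirps, and Heckel, Morgenshtern, and Soltanolkotabi \cite{heckel} use a random probe and a separation condition. Theorem~\ref{thm:main}, like the original, covers every pulse satisfying \eqref{eq:pulse}, every nonvanishing probing sequence, overlapping echoes, and arbitrarily close pairs.

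The simpler proof does not give a better numerical method. Its first step uses a matrix of order $NK_\tau$, where \cite{bge} uses one of order about $K_\tau$, and it groups the remainders by exact equality. Like the original theorem, ours makes no claim about noise. Moreover, although \eqref{eq:count} does not involve the bandwidth, a very narrow $\cF$ crowds the nodes together, and a pulse with $\cW T\ll1$ is no longer concentrated in an interval of length $T$.

%***************
\section{Application: Exact Echoes of a Flat-Spectrum Pulse}\label{sec:exact}
The model \eqref{eq:obs} is an approximation of \eqref{eq:sys}. For general pulses, neither \cite{bge} nor this paper analyzes the error. For flat-spectrum pulses, the kind used in the experiments of \cite{bge}, the freedom to shrink $\cF$ lets us avoid the approximation. (Band edges are also discarded in \cite{sun}, to reduce boundary effects.)

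\begin{corollary}[Identification from the Exact Response]\label{cor:exact}
Suppose that $G(\omega)=\gamma e^{-j\omega t_0}$ on $\cF$, with $\gamma\neq0$ and $t_0$ real, and that $|\cF|>2\pi\nu_{max}$. Then Theorem~\ref{thm:main} holds with the exact response \eqref{eq:sys} as the observation, and with \textbf{[A3]} weakened to $\nu_{max}T<1$.
\end{corollary}
\begin{proof}
Remove a piece of length $\pi\nu_{max}$ from each end of $\cF$, and call the remaining interval $\cF'$. If $\omega\in\cF'$ and $|\nu|\leq\nu_{max}/2$, then $\omega-2\pi\nu\in\cF$. The Fourier transform of $g(t-t_{in})e^{j2\pi\nu t}$ at $\omega$ is therefore
\begin{align*}
G(\omega-2\pi\nu)\,e^{-j(\omega-2\pi\nu)t_{in}}
=G(\omega)\,e^{-j\omega t_{in}}\,e^{j2\pi\nu nT}\,e^{j2\pi\nu(\tau_i+t_0)}.
\end{align*}
So the exact response satisfies \eqref{eq:ratio} on $\cF'$, with each $\alpha_{ik}$ replaced by $\alpha_{ik}e^{j2\pi\nu_{ik}(\tau_i+t_0)}$. Run the procedure of Section~\ref{sec:id} on $\cF'$. It returns the $\tau_i$, the $\nu_{ik}$, and these modified factors, from which the now known phases can be removed.
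\end{proof}

If the pulse is flat over its whole band and \eqref{eq:N} holds, then $|\cF|=4\pi K_\tau/T>2\pi\nu_{max}$ automatically. Furthermore, a spacing $T$ with $\tau_{max}<T$ and $\nu_{max}T<1$ exists whenever $\tau_{max}\nu_{max}<1$. The bound \eqref{eq:TW} thus permits exact identification on every underspread rectangle in \textbf{[A1]}.

%***************
\section{Conclusion}
The identification theorem of Bajwa, Gedalyahu, and Eldar follows from Prony's method, used first for the arrival times and then for the Doppler-shifts, with a division by the pulse spacing in between. The proof shows that the operative hypothesis is the pulse count $N\geq2K_{\nu,max}$, which is sharp in their observation model. For flat-spectrum pulses it also applies to the exact response.

\end{document}
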